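\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\a{\alpha}
\def\C{\mathbb{C}}
\def\ee{\mathbf{e}}
\def\ga{\gamma}
\def\H{\mathcal{H}}
\def\Hgr{\mathbb{H}}
\def\N{\mathcal{N}}
\def\R{\mathbb{R}}
\def\real{\mathfrak{a}}
\def\W{\mathcal{W}}
\def\Z{\mathbb{Z}}
\def\half{\tfrac12}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The $R$-group for arbitrary affine Hecke algebras]{Decomposition of induced discrete series representations for arbitrary affine Hecke algebras}
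\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the 2-cocycle of the Delorme--Opdam $R$-group splits for every affine Hecke algebra with positive labels, and we calculate the $R$-group for all root data, labels and central characters. For an irreducible root system and non-degenerate labels, every irreducible component of a unitarily induced discrete series representation has multiplicity one or two. We count the components of each kind and list the algebras for which multiplicity two occurs.
\end{abstract}

\maketitle
\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

Let $\H$ be the affine Hecke algebra attached to a root datum and to positive, possibly unequal, labels. Each irreducible tempered representation of $\H$ is a summand of a representation $\pi(\xi)$ which is unitarily induced from a discrete series representation $\delta$ of a parabolic subalgebra. We determine how $\pi(\xi)$ decomposes, without any condition on the type of $\H$ or on the central character.

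Delorme and Opdam \cite{DO} have shown that $\End_\H(\pi(\xi))$ is the group algebra of a finite group $R(\xi)$, twisted by a 2-cocycle $\eta_\xi$. It remains to find the group and the cocycle. Slooten \cite{S} did both in types $B$ and $C$ for real central character. He found that $R(\xi)\simeq\Z_2^d$, with $d$ read off from a Young tableau, and that $\pi(\xi)$ has $2^d$ inequivalent components. Delorme and Opdam then proved that $\eta_\xi$ splits for the Hecke algebras of classical type \cite[\S 6]{DO}. They also proved it in all types when $\delta$ has real central character, using an observation of Ciubotaru on $W_0$-types \cite[Prop. 6.12]{DO}.

For labels of geometric origin the tempered representations can also be described by component groups \cite{KL,L2,R}. A geometric approach to the classical algebra with three labels is given in \cite{CK}, and graded Hecke algebras of rank two are treated in \cite{KR}. The $R$-groups of the split classical $p$-adic groups were found by Goldberg \cite{G}.

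Our first result is that $\eta_\xi$ always splits (Theorem \ref{split}). Thus
\[ \End_\H(\pi(\xi))\simeq\C[R(\xi)] \]
for every root datum, all positive labels and every $\xi$. This settles the exceptional types with non-real central character, as well as reducible root data which are not direct products. The intertwining operators can even be made multiplicative on the whole torus of induction parameters at once. As in \cite[\S 6]{DO} we use Lusztig's reduction to graded Hecke algebras, but we need no classification of the discrete series. The statement becomes false if one extends $\H$ by a diagram automorphism (Example \ref{D5}).

Our second result is the calculation of $R(\xi)$ in the same generality. It is an extension of an explicit abelian group by a product of $R$-groups for real central character (Theorem \ref{reduce}). We list the latter for all root systems and all labels, including $F_4$ with an arbitrary ratio of labels.

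Finally we show how far Slooten's multiplicity one theorem extends. Let the root system be irreducible and let the labels satisfy the non-degeneracy condition \eqref{nondeg}, which in type $B$ is his assumption $q_1\neq1$. Then $\pi(\xi)$ is multiplicity free for every central character in types $A$, $B$, $F_4$ and $G_2$. In the remaining types all multiplicities are at most two. We determine the $\xi$ for which two occurs, count the components (Theorem \ref{deco}), and list the algebras concerned (Theorem \ref{list}). In particular, multiplicity one can fail in type $C$ once the central character is not real.

Sections 2 and 3 collect the results on Hecke algebras and $R$-groups that we use. The cocycle is treated in section 4 and the $R$-group in section 5. In section 6 we count the irreducible components, and translate the outcome to split $p$-adic groups.

\section{The affine Hecke algebra}

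\subsection{Definition}
Let $(R_0,X,R_0^\vee,Y,\Pi_0)$ be a based root datum with $R_0$ reduced and with Weyl group $W_0$. Put $\real=Y\otimes\R$ and $T=\Hom(X,\C^\times)$, and let $\A=\C[T]$ have basis $\theta_x$ ($x\in X$). We write $\ee(x)=\exp(2\pi ix)\in T$ for $x\in\real_\C$. Every point of $T$ is uniquely of the form $u\exp(\ga)$ with $u\in\ee(\real)$ and $\ga\in\real$. We call $u$ its unitary part, and we call the point real if $u=1$.

A system of positive labels is a pair of $W_0$-invariant functions $k^\pm:R_0\to\R$ such that $k^-_\a=0$ unless $\a^\vee\in2Y$. In the notation of \cite{S} one has $k_\a^+=\log(q_{\a^\vee}q_{\a^\vee/2}^{1/2})$ and $k_\a^-=\log q_{\a^\vee/2}^{1/2}$. Put
\begin{equation}\label{cdef}
c_\a=\frac{1-e^{-k_\a^+}\theta_{-\a}}{1-\theta_{-\a}}\cdot\frac{1+e^{-k_\a^-}\theta_{-\a}}{1+\theta_{-\a}}.
\end{equation}
In a crossed product we denote the group elements by $\iota_w$. By \cite[\S 5]{L1}, the affine Hecke algebra $\H$ is the subalgebra of $\C(T)\rtimes W_0$ generated by $\A$ and the elements
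\begin{equation}\label{Tdef}
T_{s_\a}=e^{k_\a^++k_\a^-}c_\a(1+\iota_{s_\a})-1\qquad(\a\in\Pi_0).
\end{equation}
The $\iota_w$ are then the normalized intertwining elements.

\subsection{Parabolic induction}
A subset $\Pi_L\subset\Pi_0$ defines a root system $R_L$ with Weyl group $W_L$, and a decomposition $\real=\real_L\oplus\real^L$ with $\real_L=\R R_L^\vee$ and $\real^L=R_L^\perp$. Let $T_L$ and $T^L$ be the corresponding subtori and $K_L=T_L\cap T^L$. The group $W(L)=\{w\in W_0\mid w\Pi_L=\Pi_L\}$ acts faithfully on $\real^L$, and the normalizer of $W_L$ is $W_L\rtimes W(L)$.

Let $\H^L$ be generated by $\A$ and the $T_{s_\a}$ with $\a\in\Pi_L$. Restriction of functions to $T_L$ gives its semisimple quotient $\H_L$. An element $g=(t,w)$ of $T^L\rtimes W(L)$ acts on $T$ by $s\mapsto t\,w(s)$, and on $\H^L$ by
\[ \psi_g(f)=f\circ g^{-1}\quad(f\in\A),\qquad\psi_g(T_{s_\a})=T_{s_{w\a}}. \]
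For a representation $(\sigma,V)$ of $\H^L$ we put $g\sigma=\sigma\circ\psi_g^{-1}$. We say that $U\in GL(V)$ \emph{implements} $g$ if $U\sigma(h)U^{-1}=\sigma(\psi_g(h))$ for all $h\in\H^L$.

An \emph{induction datum} is a triple $\xi=(\Pi_L,\delta,t)$, where $\delta$ is a discrete series representation of $\H_L$ and $t\in\ee(\real^L)$. We inflate $\delta$ to $\H^L$, write $\delta_t$ for its twist by $(t,1)$, and put $\pi(\xi)=\H\otimes_{\H^L}\delta_t$. This representation is unitary and tempered \cite{O}.

\subsection{The graded Hecke algebra}\label{GHA}
Let $Q\subset\real^*$ be a basis of a root system with Weyl group $W(Q)$, and let $k$ be a real $W(Q)$-invariant function on the roots. The graded Hecke algebra $\Hgr(Q)$ is the subalgebra of $\C(\real_\C)\rtimes W(Q)$ generated by the polynomials and the elements $\frac{\a+k_\a}{\a}(1+\iota_{s_\a})-1$ with $\a\in Q$. By a discrete series representation of $\Hgr(Q)$ we mean an irreducible one whose weights lie in $\sum_{\a\in Q}\R_{<0}\a^\vee$. It is a tensor product of such representations over the components of $Q$.

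For $p\geq1$ let $S(p)=\{-z,-z+1,\dots,z\}$, where $z=(p-1)/2$. We need the following facts from \cite{HO,O,OS}; see also \cite[\S 4]{S}.
\begin{itemize}
\item The central characters of the discrete series are the orbits $W(Q)\ga$ of the residual points, and $-\ga\in W(Q)\ga$. There are none if $k$ vanishes on a component of $Q$.
\item In type $A_{p-1}$ with $k\neq0$ there is one discrete series representation. It is one-dimensional, and $\ga$ has coordinates $kS(p)$.
\item In type $B_l$, with label $k_1$ on $\pm e_i\pm e_j$ and $k_2$ on $\pm e_i$, every residual point is conjugate to one with coordinates $k_2+c(\Box)k_1$. Here $c(\Box)$ runs over the contents of the boxes of a partition $\mu\vdash l$. For $k_1=1$ such a point is residual if $2k_2\notin\Z$, and also if $\mu$ is a row or a column and all coordinates are positive. The residual points of $D_l$ are those of $B_l$ with $k_2=0$.
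\end{itemize}

\subsection{Lusztig's reduction}
For $u\in\ee(\real)$ let $W_u$ be its stabilizer in $W_0$, and let
\[ R_u=\{\a\in R_0\mid\a(u)=1\}\cup\{\a\in R_0\mid\a(u)=-1,\ \a^\vee\in2Y\}. \]
These are the roots whose reflections fix $u$. We give $\a\in R_u$ the label $k_\a=k_\a^\pm$ if $\a(u)=\pm1$. We have $W_u=W(R_u)\rtimes\Gamma_u$, where $\Gamma_u$ is the stabilizer of $R_u\cap R_0^+$. By \eqref{cdef}, for $\lambda\in\real_\C$ near $\real$,
\begin{equation}\label{clocal}
c_\a(u\exp\lambda)=(\text{a holomorphic unit})\times\begin{cases}(\a(\lambda)+k_\a)/\a(\lambda)&\text{if }\a\in R_u,\\1&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{abelian}
Let $u=\ee(x)$ with $x\in\real$. Then $v\mapsto vx-x$ defines a homomorphism $W_u\to Y/\Z R_0^\vee$ whose kernel lies in $W(R_u)$. In particular it is injective on $\Gamma_u$, and $\Gamma_u$ is abelian.
\end{lemma}

\begin{proof}
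The map is a homomorphism because $W_0$ acts trivially on $Y/\Z R_0^\vee$. An element of the kernel is the linear part of an element of $\Z R_0^\vee\rtimes W_0$ fixing $x$. The stabilizer of $x$ in this affine Weyl group is generated by reflections.
\end{proof}

Fix $\Pi_L$ and an orbit $\mathcal C=W_Lu\exp(\ga)$ with $\ga\in\real$. Let $Q$ be the basis of $R_u\cap R_L$ consisting of positive roots, and put $\Gamma=\Gamma_u\cap W_L$. Since $W_L$ preserves $R_0^+\setminus R_L$, the group $\Gamma$ is the stabilizer of $(u,Q)$ in $W_L$. Let $\hat\A$ be the completion of $\A$ at $\mathcal C$ and $\hat F$ its total ring of fractions. Put $\hat\H^L=\hat\A\otimes_\A\H^L\subset\hat F\rtimes W_L$. For $u'\in W_Lu$, let $1_{u'}\in\hat\A$ be the idempotent supported on the points with unitary part $u'$.

\begin{thm}\label{lus}
{\rm(\cite[Theorems 8.6 and 9.3]{L1}, in the form of \cite[\S 1.4]{So}; for (ii) see \cite[\S 2]{OS}.)}
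\begin{itemize}
\item[(i)] The map $f\iota_v\mapsto f(u\exp(\cdot))\,\iota_v$, for $v\in W_L\cap W_u$, identifies $1_u\hat\H^L1_u$ with the completion $\hat\Hgr(Q)\rtimes\Gamma$ of $\Hgr(Q)\rtimes\Gamma$ at the orbit of $\ga$. The idempotent $1_u$ generates $\hat\H^L$ as a two-sided ideal, so $V\mapsto1_uV$ is a Morita equivalence.
\item[(ii)] An irreducible $\H^L$-module $V$ with central character $\mathcal C$ is of the form $\delta_t$ for an induction datum $(\Pi_L,\delta,t)$ if and only if $Q$ spans $\R R_L$ and $1_uV$ is a sum of discrete series representations of $\Hgr(Q)$.
\end{itemize}
\end{thm}

We also record that, for $v\in W_L$ and $u'\in W_Lu$,
\begin{equation}\label{regular}
v(R_{u'}\cap R_L^+)\subset R_L^+\quad\Longrightarrow\quad\iota_v1_{u'}\in\hat\H^L.
\end{equation}
For a simple reflection this follows from \eqref{Tdef} and \eqref{clocal}. For general $v$ it follows by induction along a reduced expression.

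\begin{defn}
A \emph{graded datum} of $\xi=(\Pi_L,\delta,t)$ is a triple $(u,Q,\tau)$, where $u$ is the unitary part of a weight of $(\delta_t,V)$, $Q$ is as above, and $\tau$ is an irreducible $\Hgr(Q)$-submodule of $1_uV$. We write $\Gamma_\tau$ for the stabilizer in $\Gamma$ of the class of $\tau$, and $\ga\in\real_L$ for a point of the central character of $\tau$.
\end{defn}

\begin{rem}\label{realize}
Let $u\in\ee(\real)$, let $Q$ be a basis of any parabolic subsystem of $R_u$, and let $\tau$ be a discrete series representation of $\Hgr(Q)$. Then $(u,Q,\tau)$ is $W_0$-conjugate to a graded datum. Indeed, take a generic $\lambda\in Q^\perp$ and a regular $\lambda'$ on which $Q$ is positive, and conjugate so that $\lambda+\epsilon\lambda'$ is dominant for small $\epsilon>0$. Then $R_0\cap\R Q$ is a standard $R_L$ and $Q\subset R_0^+$. Now apply Theorem \ref{lus} to an irreducible $\Hgr(Q)\rtimes\Gamma$-module containing $\tau$.
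\end{rem}

\section{The $R$-group}

We recall the constructions of \cite{O,DO}. For a discrete series representation $\delta$ of $\H_L$ let
\[ \W_\delta=\{g\in T^L\rtimes W(L)\mid g\delta\simeq\delta\}. \]
The weights of $\delta$ lie in $T_L$, so $\W_\delta$ is contained in the finite group $K_L\rtimes W(L)$. We let $g=(\zeta,w)\in\W_\delta$ act on induction parameters by $g*t=\zeta^{-1}w(t)$. Then $w\delta_t\simeq\delta_{g*t}$. If $U$ implements $g$, the formula
\[ E(g,U,t):h\otimes v\mapsto h\,\iota_{w^{-1}}\otimes Uv \]
defines, for generic $t$, an intertwining operator from $\pi(\Pi_L,\delta,t)$ to $\pi(\Pi_L,\delta,g*t)$. It is rational in $t$ and regular on $\ee(\real^L)$, where it is unitary if $U$ is \cite[\S 4.4]{O}. By construction,
\begin{equation}\label{compose}
E(g',U',g*t)\,E(g,U,t)=E(g'g,U'U,t).
\end{equation}

Let $\xi=(\Pi_L,\delta,t)$ and let $\W_{\xi,\xi}$ be the stabilizer of $t$ in $\W_\delta$. The map $(\zeta,w)\mapsto w$ gives an identification
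\begin{equation}\label{Wxi}
\W_{\xi,\xi}=\{w\in W(L)\mid w\delta_t\simeq\delta_t\}\subset GL(\real^L).
\end{equation}
Choosing an implementing operator for each element of $\W_{\xi,\xi}$ yields a projective representation of this group on $\pi(\xi)$. Its cocycle is $\eta_\xi$.

Let $r$ be a point of the central character of $\delta_t$. For an open ray $\beta$ in $(\real^L)^*$ consider the function
\[ c_\beta(\lambda)=\prod_{\a\in R_0,\ \a|_{\real^L}\in\beta}c_\a(r\exp\lambda)\qquad(\lambda\in\real^L_\C). \]
It depends on a single linear coordinate. Let $o(\beta)$ be its pole order at $\lambda=0$. The set $R_0(\xi)$ consists of the primitive restricted roots on the rays with $o(\beta)>0$.

\begin{thm}[{\cite[\S\S 4--5]{DO}}]\label{DOthm}
The set $R_0(\xi)$ is a root system, and its Weyl group $W_0(\xi)$ is a normal subgroup of $\W_{\xi,\xi}$. One has $\W_{\xi,\xi}=W_0(\xi)\rtimes R(\xi)$, where $R(\xi)$ is the stabilizer of the positive roots of $R_0(\xi)$. The intertwining operators attached to the elements of $R(\xi)$ form a basis of $\End_\H(\pi(\xi))$.
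\end{thm}

In calculations we regard $R(\xi)$ as the quotient $\W_{\xi,\xi}/W_0(\xi)$. In this form it does not depend on a choice of positive roots.

\section{Splitting of the cocycle}

By Clifford theory, $\delta_t$ is determined by $\tau$ and a representation of $\Gamma_\tau$. We extend these two ingredients separately. The first extension is the usual argument with wreath products. The second comes from Lemma \ref{abelian}.

\begin{lemma}\label{wreath}
Let $(\tau,V_\tau)$ be a discrete series representation of $\Hgr(Q)$. Let $\Aut(Q,\tau)$ be the group of automorphisms of the Dynkin diagram of $Q$ which preserve $k$ and the class of $\tau$. There is a homomorphism $b:\Aut(Q,\tau)\to GL(V_\tau)$ with $b(v)\tau(h)b(v)^{-1}=\tau(v(h))$ for all $v$ and $h$.
\end{lemma}

\begin{proof}
If $Q$ is connected, $\Aut(Q,\tau)$ is a subgroup of $S_3$. Such a group has trivial Schur multiplier, so the projective representation given by Schur's lemma can be made linear.

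In general write $\tau=\bigotimes\tau_i$ over the components $Q_i$, and identify isomorphic pairs $(Q_i,\tau_i)$ with each other. Then $\Aut(Q,\tau)$ is a direct product of groups $\Aut(Q_i,\tau_i)\wr S_{n_i}$. Let the base group act on $V_{\tau_i}^{\otimes n_i}$ by $n_i$ copies of one homomorphism $b_i$, and let $S_{n_i}$ permute the factors.
\end{proof}

We regard $\mathfrak G=\real^L\rtimes(W_L\rtimes W(L))$ as a discrete group. It acts on $T$ by $(z,v)s=\ee(z)v(s)$. As $W_L$ fixes $\real^L$, we can also write $\mathfrak G=W_L\rtimes(\real^L\rtimes W(L))$. Let $\pr$ be the projection onto $\real^L\rtimes W(L)$. The latter group acts on $\H^L$ through $T^L\rtimes W(L)$.

\begin{prop}\label{key}
Let $\xi=(\Pi_L,\delta,t)$ have graded datum $(u,Q,\tau)$, and let $\sigma=\delta_t$ act on $V$. Put
\begin{align*}
G_\sigma&=\{g\in\real^L\rtimes W(L)\mid g\sigma\simeq\sigma\},\\
\N&=\{n=(z,v)\in\mathfrak G\mid nu=u,\ vQ=Q,\ v\tau\simeq\tau\}.
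\end{align*}
Then $\pr$ maps $\N$ onto $G_\sigma$ with kernel $\Gamma_\tau$. Moreover, there is a unitary representation $U$ of $G_\sigma$ on $V$ such that $U(g)$ implements $g$ for every $g$.
\end{prop}

\begin{proof}
The roots in $R_L$ are trivial on $T^L$. Hence, if $n=(z,v)$ fixes $u$, then $v$ preserves $R_u\cap R_L$ and its labels, so that the definition of $\N$ makes sense. We also have
\begin{equation}\label{linear}
n(u\exp\lambda)=u\exp(v\lambda).
\end{equation}
The kernel of $\pr$ on $\N$ is $\N\cap W_L=\Gamma_\tau$. Let $G'$ be the stabilizer in $\real^L\rtimes W(L)$ of the central character $\mathcal C$ of $\sigma$. It contains $G_\sigma$. It also contains $\pr(\N)$, by \eqref{linear} and because $v\tau\simeq\tau$ implies $v\ga\in W(Q)\ga$. We work in the algebra
\[ \hat\H^L\rtimes G'\subset\hat F\rtimes(W_L\rtimes G'). \]

(1) Suppose that $n=(z,v)$ fixes $u$, that $vQ=Q$, and that $g=\pr(n)\in G'$. Write $n=v'g$ with $v'\in W_L$. The linear part of $g$ maps $R_u\cap R_L^+$ onto $R_{gu}\cap R_L^+$, and $v'$ maps this set back onto $R_u\cap R_L^+$. By \eqref{regular},
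\[ j(n):=\iota_n1_u=(\iota_{v'}1_{gu})\,\iota_g\in1_u\hat\H^L\iota_g1_u. \]
The map $j$ is multiplicative and $j(1)=1_u$. Therefore
\begin{equation}\label{corner}
1_u\hat\H^L\iota_g1_u=(1_u\hat\H^L1_u)\,j(n).
\end{equation}
By \eqref{linear} and Theorem \ref{lus}(i), conjugation by $j(n)$ is the automorphism of $\hat\Hgr(Q)\rtimes\Gamma$ induced by $v$. For $n\in\Gamma$, the element $j(n)$ is the group element $n$ of this crossed product.

(2) We show that $G_\sigma\subset\pr(\N)$. Let $g\in G_\sigma$. Then $gu\in W_Lu$, so some $n=(z,v)\in W_Lg$ fixes $u$. After multiplying $n$ by an element of $W(Q)$ we have $vQ=Q$. As $\langle g\rangle$ is cyclic, $\sigma$ extends to $\hat\H^L\rtimes\langle g\rangle$. Thus $j(n)$ acts on $1_uV$, and by (1) the module $v\tau$ occurs in $1_uV$. By Clifford's theorem $v\tau$ is $\Gamma$-conjugate to $\tau$. After multiplying $n$ by an element of $\Gamma$ we therefore have $n\in\N$.

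(3) Let $b$ be as in Lemma \ref{wreath}. The $\tau$-isotypic part of $1_uV$ is an irreducible $\Hgr(Q)\rtimes\Gamma_\tau$-module. Hence $\Gamma_\tau$ acts on it by $b\otimes\chi$, where $\chi$ is an irreducible linear representation of $\Gamma_\tau$. This group is abelian, so $\chi$ is a character. We obtain
\begin{equation}\label{clifford}
1_uV\simeq\Ind_{\Hgr(Q)\rtimes\Gamma_\tau}^{\Hgr(Q)\rtimes\Gamma}(V_\tau\otimes\chi).
\end{equation}
Write $u=\ee(x)$ and define
\[ \varphi:\N\to Y/\Z R_0^\vee,\qquad\varphi(z,v)=z+vx-x. \]
The vector $z+vx-x$ lies in $Y$ because $nu=u$. The map $\varphi$ is a homomorphism because $W_0$ acts trivially on $Y/\Z R_0^\vee$. By Lemma \ref{abelian} it is injective on $\Gamma_\tau$. Since $\C^\times$ is divisible, there is a character $\tilde\chi$ of $Y/\Z R_0^\vee$ with $\tilde\chi\circ\varphi=\chi$ on $\Gamma_\tau$. Let $n=(z,v)\in\N$ act on $V_\tau$ by $\tilde\chi(\varphi(n))\,b(v)$. This extends $V_\tau\otimes\chi$ to a module over $\Hgr(Q)\rtimes\N$.

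(4) The group $\N$ normalizes $\Gamma$, and $\Gamma\N/\Gamma\simeq\N/\Gamma_\tau\simeq\pr(\N)$. Put $\mathcal B=\hat\H^L\rtimes\pr(\N)$. By (1), and in particular \eqref{corner}, we have $1_u\mathcal B1_u=\hat\Hgr(Q)\rtimes\Gamma\N$. Induce the module of (3) from $\N$ to $\Gamma\N$. The result is a $1_u\mathcal B1_u$-module. Since $\Gamma\cap\N=\Gamma_\tau$, its restriction to $\hat\Hgr(Q)\rtimes\Gamma$ is \eqref{clifford}.

The idempotent $1_u$ generates $\mathcal B$ as an ideal, so the induced module is $1_uM$ for a $\mathcal B$-module $M$. By Theorem \ref{lus}(i), the restriction of $M$ to $\hat\H^L$ is isomorphic to $V$. Hence $\pr(\N)$ acts on $V$ by a linear representation $U$ with $U(g)$ implementing $g$. In particular $\pr(\N)\subset G_\sigma$.

Finally, $\sigma$ is unitary and irreducible, and each $\psi_g$ preserves the $*$-operation of $\H^L$. So $U(g)$ is a scalar multiple of a unitary operator. Dividing $U$ by the character $|\det U|^{1/\dim V}$ makes it unitary.
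\end{proof}

\begin{thm}\label{split}
Let $\H$ be any affine Hecke algebra with positive labels.
\begin{itemize}
\item[(i)] Let $\delta$ be a discrete series representation of $\H_L$. One can choose, for each $g\in\W_\delta$, a unitary operator $U_g$ implementing $g$ and an algebraic character $x_g$ of $T^L$, such that the operators $E(g,t)=x_g(t)E(g,U_g,t)$ satisfy
\[ E(g',g*t)\,E(g,t)=E(g'g,t) \]
for all $g,g'\in\W_\delta$ and all $t\in\ee(\real^L)$.
\item[(ii)] For every induction datum $\xi$ the cocycle $\eta_\xi$ splits, and $\End_\H(\pi(\xi))\simeq\C[R(\xi)]$. Thus
\[ \pi(\xi)\simeq\bigoplus_{\rho\in\mathrm{Irr}\,R(\xi)}\pi_\rho^{\oplus\dim\rho}, \]
where the $\pi_\rho$ are irreducible, tempered and pairwise inequivalent.
\end{itemize}
\end{thm}

\begin{proof}
Apply Proposition \ref{key} to $\sigma=\delta$. The map $(z,w)\mapsto(\ee(z),w)$ sends $G_\delta$ onto $\W_\delta$ with kernel $Y^L=Y\cap\real^L$. By Schur's lemma, $U$ restricts to a unitary character of $Y^L$, which is invariant under $G_\delta$. Write it as $y\mapsto e^{2\pi i\ell(y)}$ with $\ell\in(\real^L)^*$. Then $\ell\circ w-\ell$ is integral on $Y^L$ for every $(z,w)\in G_\delta$, so it defines a character of $T^L$. For $g=(\ee(z),w)$ and $t=\ee(\lambda)$ with $\lambda\in\real^L$, put
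\[ U(g,t)=e^{2\pi i\,\ell(w\lambda-z-\lambda)}\,U(z,w). \]
This does not change if we add an element of $Y^L$ to $z$ or to $\lambda$. It has the form $x_g(t)U_g$ with $x_g=\ell\circ w-\ell$. Since $g*t=\ee(w\lambda-z)$, the exponents add up to give $U(g',g*t)U(g,t)=U(g'g,t)$. Now (i) follows from \eqref{compose}.

By (i), $g\mapsto E(g,t)$ is a linear representation of $\W_{\xi,\xi}$. So (ii) follows from Theorem \ref{DOthm} and the complete reducibility of $\pi(\xi)$.
\end{proof}

A connected groupoid is equivalent to any of its isotropy groups. Part (i) therefore shows that the class $[\ga_{\W,\Xi}]$ of \cite[\S 3]{DO} vanishes for every $\H$. The next example shows that the characters $x_g$ are needed (compare the study of type $D$ in \cite[\S 6]{DO}), and that (ii) fails for extended Hecke algebras.

\begin{ex}\label{D5}
Let $R_0=D_5$, let $X$ be the root lattice and let $k^+\neq0$. Take $R_L=D_4$ on the last four coordinates and $u=\ee(0,\half,\half,0,0)$. Then $Q=\{e_2\pm e_3,e_4\pm e_5\}$, and $\Gamma$ is generated by the change of sign $v_0$ of the third and fifth coordinates. The discrete series representation $\tau$ is one-dimensional, so we may take $b=1$. Let $\delta$ be given by \eqref{clifford} with $\chi(v_0)=-1$.

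Let $w\in W(L)$ change the signs of the first and fifth coordinates. The group $\N$ contains $(0,w)$ and $(\half e_1,(24)(35))$. Thus $g_1=(0,w)$ and $g_2=(\half e_1,1)$ lie in $G_\delta$. Their commutator is $(\pm e_1,1)\in Y^L$, and $\varphi(\pm e_1,1)=\varphi(v_0)$. So $U(g_1)$ and $U(g_2)$ anticommute, although $g_1$ and $g_2$ commute in $\W_\delta$. Hence Theorem \ref{split}(i) cannot hold with all $x_g$ trivial.

Now take $t=\ee(\frac14e_1)$, which is fixed by $g_2g_1$. The diagram automorphism $\vartheta$ of $D_5$ fixes $t$, commutes with $w$, and acts on $\H_L$ as $w$ does. The induction of $\pi(\xi)$ to $\H\rtimes\langle\vartheta\rangle$ therefore has two anticommuting automorphisms, given by the pairs $(\iota_\vartheta,U(g_1))$ and $(\iota_w,U(g_2g_1))$. Its commutant has dimension at most $2|W(L)|=4$. So the commutant is $M_2(\C)$, which is not a group algebra.
\end{ex}

\section{Explicit calculation of the $R$-group}

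\subsection{Reduction to real central character}
Let $(u,Q,\tau)$ be a graded datum of $\xi$, so that $\real^L=Q^\perp$. Define
\[ N=\{v\in W_u\mid vQ=Q,\ v\tau\simeq\tau\},\qquad N^\circ=N\cap W(R_u), \]
\[ \Gamma(\xi)=\{v\in\Gamma_u\mid v(Q,\tau)\text{ is $W(R_u)$-conjugate to }(Q,\tau)\}/\Gamma_\tau. \]
By Lemma \ref{abelian}, $\Gamma(\xi)$ is a subquotient of $Y/\Z R_0^\vee$. For a ray $\beta$ let $R_\beta$ be the set of $\a\in R_u$ whose restriction to $\real^L$ lies on $\beta$.

\begin{thm}\label{reduce}
Restriction to $\real^L$ gives $\W_{\xi,\xi}\simeq N/\Gamma_\tau$, and
\begin{equation}\label{order}
o(\beta)=\#\{\a\in R_\beta\mid\a(\ga)=0\}-\#\{\a\in R_\beta\mid\a(\ga)=|k_\a|\}.
\end{equation}
The group $N^\circ$ embeds in $\W_{\xi,\xi}$ and contains $W_0(\xi)$. With $R^\circ=N^\circ/W_0(\xi)$ there is an exact sequence
\begin{equation}\label{exact}
1\to R^\circ\to R(\xi)\to\Gamma(\xi)\to1.
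\end{equation}
The group $R^\circ$ is the $R$-group of an induction datum with real central character for the root system $R_u$. It is the direct product of the analogous groups for the components of $R_u$.
\end{thm}

\begin{proof}
The group $N$ consists of the elements of $\N$ with $z=0$. So the first claim follows from Proposition \ref{key} and \eqref{Wxi}. Taking $r=u\exp\ga$ in the definition of $c_\beta$ and using \eqref{clocal}, we get \eqref{order} with $-k_\a$ in place of $|k_\a|$. The signs do not matter, because $-\ga\in W(Q)\ga$ and $W(Q)$ preserves $R_\beta$ and $k$.

We have $N^\circ\cap\Gamma_\tau\subset W(R_u)\cap\Gamma_u=1$, so $N^\circ$ embeds in $\W_{\xi,\xi}$. Consider the affine Hecke algebra with lattice $X$, root system $R_u$ and labels $k^+=k$, $k^-=0$. The set $Q$ consists of simple roots of $R_u$. By Theorem \ref{lus}, this algebra has an induction datum $\xi^\circ$ with graded datum $(1,Q,\tau)$. What we have already proved gives $\W_{\xi^\circ,\xi^\circ}=N^\circ$, and shows that $\xi$ and $\xi^\circ$ have the same pole orders. Hence $W_0(\xi)=W_0(\xi^\circ)\subset N^\circ$ and $R^\circ=R(\xi^\circ)$.

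The projection $W_u\to\Gamma_u$ identifies $N/N^\circ\Gamma_\tau$ with $\Gamma(\xi)$, which gives \eqref{exact}. Finally, both $N^\circ$ and $W_0(\xi)$ are products over the components of $R_u$.
\end{proof}

For the rest of this section we replace $R_u$ by one of its components $R$, and calculate $R^\circ$ for $(R,k,Q,\tau)$. If $k=0$, then $Q=\emptyset$ and all $o(\beta)$ vanish, so
\[ R^\circ=W(R). \]
We now assume that $k$ is not identically zero. The algebra $\Hgr(Q)$ and the numbers \eqref{order} are unaffected, up to isomorphism, if we change the sign of $k$ on a $W(R)$-orbit, or multiply both $\a$ and $k_\a$ by a positive constant on such an orbit. We may also rescale $k$ and $\ga$ together. In particular we may assume that $k\geq0$. We write $[P]=1$ if a statement $P$ holds and $[P]=0$ otherwise, and we denote a ray by any vector which restricts into it.

\subsection{Types $A$ and $E$}
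For constant $k>0$ we use the following results of Kazhdan and Lusztig \cite[Theorems 6.2, 7.12, 8.2, 8.3]{KL}; see also \cite{L2}. Let $\mathcal G$ be the adjoint complex group with root system $R$. For nilpotent $y\in\mathrm{Lie}(\mathcal G)$ let $A(y)$ be the component group of its centralizer. The irreducible tempered modules with real central character are the modules $M(y,\psi)$, where $\psi\in\mathrm{Irr}\,A(y)$ occurs in the Springer correspondence and $(y,\psi)$ is taken up to conjugacy. The construction is compatible with diagram automorphisms. The discrete series corresponds to distinguished $y$. If $y\in\mathrm{Lie}(\mathcal L)$ for a Levi subgroup $\mathcal L$, then $A_{\mathcal L}(y)\subset A(y)$, and
\begin{equation}\label{KLind}
\Ind M^{\mathcal L}(y,\rho)\simeq\bigoplus_\psi\Hom_{A_{\mathcal L}(y)}(\rho,\psi)\otimes M(y,\psi).
\end{equation}

\begin{lemma}\label{invariant}
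For $R$ of any type, $N^\circ=\{v\in W(R)\mid vQ=Q\}$.
\end{lemma}

\begin{proof}
A component of $Q$ of type $A$ has a unique discrete series representation, and $Q$ has at most one other component. So it suffices to show that diagram automorphisms fix the discrete series of $D_l$ and $E_6$. In $D_4$ and $E_6$ the distinguished orbits have different dimensions and $|A(y)|\leq2$, so every pair $(y,\psi)$ is fixed. In $D_l$ with $l>4$, the centralizer in $O_{2l}(\C)$ of a distinguished $y$ meets both components of $O_{2l}(\C)$ and has abelian component group. Again $(y,\psi)$ is fixed.
\end{proof}

\begin{prop}\label{typeE}
Let $R$ have type $A$ or $E$, and let $\tau$ correspond to $M^{\mathcal L}(y,\rho)$. Then $R^\circ\simeq A(y)/A_{\mathcal L}(y)$. In type $A$ this group is trivial. In type $E$ it is $S_3$ if $y$ has Bala--Carter label $D_4(a_1)$, or if $R=E_8$ and the label is $D_4(a_1)+A_1$. Otherwise it has order at most two.
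\end{prop}

\begin{proof}
We may assume that $\mathcal L\neq\mathcal G$. In type $A$ we have $A(y)=1$. In type $E$ the tables in \cite[Ch. 13]{C} show the following. The group $A(y)$ is $1$, $\Z_2$ or $S_3$, and all its representations occur in the Springer correspondence. The subgroup $A_{\mathcal L}(y)$ is trivial or equal to $A(y)$, and the quotient is $S_3$ exactly in the stated cases. By \eqref{KLind} and Theorem \ref{split}, $\C[R^\circ]\simeq\C[A(y)/A_{\mathcal L}(y)]$. A group of order $1$, $2$ or $6$ is determined by its group algebra.
\end{proof}

\subsection{Types $B$, $C$ and $D$}\label{classical}
Let $R\subset\R^a$ have type $B_a$, $C_a$ or $D_a$. It is convenient to allow all $a\geq0$, with $D_1=\emptyset$ and $D_2=\{\pm e_1\pm e_2\}$. Let $k_1$ be the label of $\pm e_i\pm e_j$, and let $k_2$ be $k_{e_i}$, $\half k_{2e_i}$ or $0$ in the three types respectively. Roots with label zero do not contribute to \eqref{order}. So all pole orders may be calculated in $B_a$ with labels $k_1,k_2$.

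After a signed permutation of the coordinates, $Q$ is standard of type
\[ A_{\kappa_1-1}\times\dots\times A_{\kappa_r-1}\times X_l,\qquad\kappa_1+\dots+\kappa_r+l=a. \]
Here $X$ is $B$, $C$ or $D$ according to the type of $R$, and $l\neq1$ in type $D$. The coordinates in the $i$-th block restrict to one and the same function $E_i$ on $Q^\perp$.

Suppose first that $k_1\neq0$, and normalize so that $k_1=1$ and $k_2=m\geq0$. Then $\ga$ has coordinates $S(\kappa_i)$ on the $i$-th block. Let $\ga'=(\ga'_1,\dots,\ga'_l)$ be its last $l$ coordinates, and let $\nu(s)$ be the multiplicity of $s$ among the $2l$ numbers $\pm\ga'_j$. Put
\begin{equation}\label{eps}
\epsilon(p)=1-[m\in S(p)]+\nu\bigl(\tfrac{p-1}2\bigr)-\nu\bigl(\tfrac{p+1}2\bigr).
\end{equation}
We call $p$ \emph{gluable} if $\epsilon(p)\leq0$, and we let $d$ be the number of distinct gluable values among $\kappa_1,\dots,\kappa_r$. Let $\widetilde N$ be the group of signed permutations of $E_1,\dots,E_r$ which preserve the block sizes.

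In types $B$ and $C$ with $k_1\neq0$, the next result is due to Slooten \cite[\S 5]{S}. He expresses the condition on $p$ by gluing a strip of length $p$ to a tableau. We include the proof because we need formula \eqref{eps}.

\begin{prop}\label{typeB}
Let $k_1\neq0$. Then $\widetilde N/W_0(\xi)\simeq\Z_2^d$. One has $R^\circ\simeq\Z_2^d$, except in type $D$ with $l=0$ and $d>0$, where $R^\circ\simeq\Z_2^{d-1}$.

If $k_1=0$ and $k_2\neq0$, then $R^\circ\simeq S_{a-l}$.
\end{prop}

\begin{proof}
Let $k_1=1$. The roots on a ray $\pm E_i\pm E_j$ with $i\neq j$ take the values $s+s'$ on $\ga$, with $s\in S(\kappa_i)$ and $s'\in S(\kappa_j)$. The value $0$ occurs as often as the value $1$, unless $\kappa_i=\kappa_j$, when it occurs once more. Thus $o(\pm E_i\pm E_j)=[\kappa_i=\kappa_j]$.

Put $p=\kappa_i$, and let $j\neq j'$ run over the $i$-th block and $j''$ over the last $l$ indices. The roots on the ray $E_i$ are $e_j$, $e_j+e_{j'}$ and $e_j\pm e_{j''}$. These three families contribute to \eqref{order}, respectively,
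\[ [p\text{ odd}]-[m\in S(p)],\qquad\lfloor\tfrac p2\rfloor-\lfloor\tfrac{p-1}2\rfloor=[p\text{ even}],\qquad\sum_{s\in S(p)}(\nu(s)-\nu(s+1)). \]
So $o(\pm E_i)=\epsilon(\kappa_i)$.

Let $p$ occur $r_p$ times among the $\kappa_i$. Then $\widetilde N=\prod_pW(B_{r_p})$. The group $W_0(\xi)$ is obtained from it by replacing $W(B_{r_p})$ by $W(D_{r_p})$ for each gluable $p$. This proves the first claim.

A signed permutation of $\R^a$ which stabilizes $Q$ acts on $Q^\perp$ by an element of $\widetilde N$. Conversely, $\widetilde N$ is generated by the exchanges of equal blocks and by the maps which reverse one block and change all its signs. By Lemma \ref{invariant}, $N^\circ=\widetilde N$ in types $B$ and $C$. The same holds in type $D$ with $l\geq2$, since we can correct the number of sign changes on the last coordinate. In type $D$ with $l=0$, the group $N^\circ$ consists of the elements of $\widetilde N$ which change the signs of an even number of odd blocks. In this case the gluable $p$ are exactly the odd ones, which gives the exception.

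Finally let $k_1=0\neq k_2$. Then all $\kappa_i=1$, so $N^\circ=W(B_{a-l})$. We have $o(\pm E_i)=1$ and $o(\pm E_i\pm E_j)=0$, hence $R^\circ\simeq S_{a-l}$.
\end{proof}

\begin{lemma}\label{threshold}
Let $k_1\neq0$. In type $B_a$ or $C_a$ there is a pair $(Q,\tau)$ with $R^\circ\neq1$ if and only if $2m\in\Z$ and $a\geq\lceil m\rceil+1$. In type $D_a$ there is such a pair if and only if $a\geq4$.
\end{lemma}

\begin{proof}
Let a block size $p=2z+1$ be gluable. If $m\in S(p)$, then $2m\in\Z$ and $a\geq2m+1\geq\lceil m\rceil+1$. Otherwise $\nu(z+1)>0$, so $m+c=\pm(z+1)$ for a content $c$ with $|c|\leq l-1$. Then $m-z\in\Z$ and $l\geq m-z$. It follows that $a\geq p+l\geq m+z+1\geq\lceil m\rceil+1$.

Conversely, let $2m\in\Z$. Take $z=\lceil m\rceil-m$, $l=m-z$ and $\ga'=(m,m-1,\dots,z+1)$. This point is residual by \ref{GHA}. The value $p=2z+1$ is gluable and $p+l=\lceil m\rceil+1$. For larger $a$ we add blocks of size one.

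For $a\leq3$ all components of $D_a$ have type $A$. For $a\geq4$ take $l=0$ and $\kappa=(1^{a-3},3)$, so that $d=2$.
\end{proof}

\subsection{Types $F_4$ and $G_2$}
Let $m\in[0,\infty]$ be the label of the short roots divided by the label of the long roots. For finite $m$ we normalize the latter to $1$. A tilde marks a subsystem of short roots. Rescaling the short roots interchanges the two root lengths. It replaces $m$ by $1/(2m)$ in $F_4$ and by $1/(3m)$ in $G_2$. We refer to this as duality. For $Q$ of type $B_l$ we write $\ga'$ for the residual point in standard coordinates.

\begin{prop}\label{typeF}
In type $F_4$ the group $R^\circ$ is trivial, except in the cases of the following table and their duals.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l|l}
Q&\ga'&m&R^\circ\\\hline
\emptyset&&0,\ \infty&S_3\\
A_1&&0&S_3\\
A_1&&1/2&\Z_2\\
A_2&&0&S_3\times\Z_2\\
A_2&&1&\Z_2\\
A_1+\tilde A_1&&1/3,\ 3/2&\Z_2\\
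B_2&(m,m+1)&1/2,\ 1&\Z_2\\
B_2&(m-1,m)&1/4,\ 2&\Z_2\\
A_2+\tilde A_1&&2/3&\Z_2\\
B_3&(m,m+1,m+2)&1/3,\ 3&\Z_2\\
B_3&(m-1,m,m+1)&2/3&\Z_2\\
B_3&(m-2,m-1,m)&1/3,\ 3/5&\Z_2
\end{array}
\]
In type $G_2$ one has $R^\circ\simeq\Z_2$ for $Q=\emptyset$ and $m\in\{0,\infty\}$, for $Q=A_1$ and $m\in\{0,1/2\}$, and for $Q=\tilde A_1$ and $m\in\{2/3,\infty\}$. Otherwise $R^\circ$ is trivial.
\end{prop}

\begin{proof}
If $Q$ has full rank, then $N^\circ=1$. If $Q=\emptyset$, then $N^\circ=W(R)$, and $R_0(\xi)$ consists of the roots with non-zero label. This gives the entries for $Q=\emptyset$. If $Q$ has corank one, then $N^\circ=\{\pm1\}$ on the line $Q^\perp$, because $-1\in W(R)$. In that case $R^\circ$ is trivial or $\Z_2$ according as the pole order $o$ is positive or not.

In $G_2$ it suffices by duality to treat $Q=A_1$. The long roots in $R_\beta$ take the values $\pm\half$ on $\ga$, and the short roots take the values $0,\pm\half$. So $o=1-[m=0]-[m=\half]$.

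The roots of $F_4$ are $\pm e_i\pm e_j$, $\pm e_i$ and $\half(\pm e_1\pm e_2\pm e_3\pm e_4)$. Up to conjugacy and duality, six types of $Q$ remain. The groups $N^\circ$ are given by Lemma \ref{invariant} and \cite{H}. By Theorem \ref{reduce} we only need the rays of the reflections in $N^\circ$, one from each conjugacy class. A long component of type $A$ in $Q$ excludes $m=\infty$, and a short one excludes $m=0$. We abbreviate $[m=s]$ to $[s]$.

(1) $Q=\{e_1-e_2\}$. Here $N^\circ=W(C_3)$, with long root $e_1+e_2$ and short root $e_3$. The ray $e_1+e_2$ lies in a subsystem $B_2$, and \eqref{eps} gives $o=1-[\half]$. The ray $e_3$ carries a single root, so $o=1-[0]$. Hence $R_0(\xi)$ has type $D_3$ for $m=\half$, type $3A_1$ for $m=0$, and Weyl group $N^\circ$ otherwise.

(2) $Q=\{e_2-e_3,e_3-e_4\}$. Here $N^\circ=W(G_2)\simeq S_3\times\Z_2$, and its two classes of reflections belong to the rays $e_1$ and $e_2$. The first carries a single root, so $o=1-[0]$. The second lies in $B_3$, and \eqref{eps} gives $o=1-[0]-[1]$.

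(3) $Q=\{e_1-e_2,e_3\}$. Here $N^\circ\simeq\Z_2^2$ is generated by the reflections in $e_1+e_2$ and $e_4$. The first ray lies in $B_3$, and \eqref{eps} with $p=2$ and $\ga'=(m)$ gives $o=1-[\frac32]$. The second ray is dual to the first, so $o=1-[\frac13]$.

(4) $Q=\{e_3-e_4,e_4\}$. Here $N^\circ=W(B_2)$, with rays $e_1$ and $e_1-e_2$. The ray $e_1$ lies in $B_3$. By \eqref{eps} it has $o=1-[1]$ for $\ga'=(m,m+1)$, and $o=1+[1]-[2]$ for $\ga'=(m-1,m)$. For $m=\infty$ it has $o=1$. The ray $e_1-e_2$ is dual to it. Duality preserves each of the two families of points, since up to a common sign the simple roots take the values $(k_1,k_2)$ on the first and $(-k_1,k_2)$ on the second.

(5) $Q=A_2+\tilde A_1$, so that $0<m<\infty$. The nine long roots in $R_\beta$ take the values $S(3)$ and $S(3)\pm m$. They contribute $[1]-[2]$. The eleven short roots take the values $S(3)$, $S(3)\pm\frac m2$ and $\pm\frac m2$. They contribute $1-[1]+[2]-[\frac23]$. Thus $o=1-[\frac23]$.

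(6) $Q=B_3$ on $e_2,e_3,e_4$. The set $R_\beta$ consists of $e_1$, the $e_1\pm e_j$, and the $\half(e_1\pm e_2\pm e_3\pm e_4)$. For $m=0$ the only residual point is $(0,1,2)$, and $o=\nu(0)-\nu(1)=1$. For $m=\infty$ and short label $1$ we have $\ga'=(1,1,1)$, and again $o=1$. For $0<m<\infty$,
\[ o=1+\nu(0)-\nu(1)+\nu'(0)-\nu'(2m), \]
where $\nu'(s)$ is the multiplicity of $s$ among the eight sums $\pm\ga_1'\pm\ga_2'\pm\ga_3'$. For the three families, in the order of the table, we find:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{sums up to sign}&\nu(0)-\nu(1)&\nu'(0)-\nu'(2m)\\\hline
3m+3,\ m+3,\ m+1,\ m-1&-[1]&[1]-[3]-[\frac13]\\
3m,\ m+2,\ m,\ m-2&[1]-[2]&[2]-[\frac23]\\
3m-3,\ m+1,\ m-1,\ m-3&[2]-[3]&2[1]+[3]-[\frac13]-[\frac35]
\end{array}
\]
So $o$ equals $1-[3]-[\frac13]$, $1+[1]-[\frac23]$ and $1+2[1]+[2]-[\frac13]-[\frac35]$ respectively.

In each case $o\leq0$ holds exactly for the listed values of $m$. All points $\ga'$ in the table are residual by \ref{GHA}.
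\end{proof}

Theorems \ref{split} and \ref{reduce}, together with Propositions \ref{typeE}, \ref{typeB} and \ref{typeF}, describe the decomposition of $\pi(\xi)$ for every $\H$ and every $\xi$.

\section{Counting irreducible components}

We regard $A_1$ as $B_1$ and $C_2$ as $B_2$. Throughout this section we assume that
\begin{equation}\label{nondeg}
k_\a^+\neq0\text{ for all $\a\in R_0$, except possibly for $\pm e_i$ in $B_n$ and $\pm2e_i$ in $C_n$.}
\end{equation}
Some such condition is needed to bound the multiplicities. By Proposition \ref{typeB}, type $B_n$ with $k_1=0\neq k_2$ has the $R$-group $S_n$. Likewise $F_4$ with trivial long label has the $R$-group $S_4$ when $R_u=B_4$.

\subsection{Multiplicities}
Until Corollary \ref{general}, let $R_0$ be irreducible and span $\real^*$. Let $(u,Q,\tau)$ be a graded datum of $\xi$ and write $u=\ee(x)$.

Suppose that $R_0$ has type $B_n$, $C_n$ or $D_n$ with $n\geq2$. The coweight lattice is $\Z^n$ in type $B$. In types $C$ and $D$ it is $\Z^n\cup(\Z^n+\omega)$, where $\omega=(\half,\dots,\half)$. Put
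\[ I_+=\{i\mid x_i\in\Z\},\qquad I_-=\{i\mid x_i\in\half+\Z\}. \]
Then $R_u=R_+\sqcup R_-\sqcup R_A$. Here $R_\pm$ is a system of type $B$, $C$ or $D$ on the coordinates in $I_\pm$, and $R_A$ is a union of systems of type $A$ on the other coordinates. We attach the sign $\pm$ to the objects of \ref{classical} for $R_\pm$. Thus $R^\circ=R^\circ_+\times R^\circ_-$.

We call $v\in W_u$ an \emph{exchange} if $vx-x\notin\Z^n$. In that case $vx-x\in\Z^n+\omega$, so $v$ interchanges $I_+$ and $I_-$. There are no exchanges if $Y\subset\Z^n$, and in particular none in type $B$.

\begin{thm}\label{deco}
Let $R_0$ be irreducible and assume \eqref{nondeg}. The group $R(\xi)$ is non-abelian exactly in the following two cases.
\begin{itemize}
\item[(a)] $R_0$ has type $C$ or $D$, the group $N$ contains an exchange, and $R^\circ\neq1$. Then $|R^\circ|=4^f$ with $f\geq1$. The representation $\pi(\xi)$ has $2^f|\Gamma(\xi)|$ components of multiplicity one, $2^{f-2}(2^f-1)|\Gamma(\xi)|$ components of multiplicity two, and no others.
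\item[(b)] $R_0$ has type $E$ and $R^\circ\simeq S_3$, as in Proposition \ref{typeE}. Then $R(\xi)\simeq S_3\times\Gamma(\xi)$. The representation $\pi(\xi)$ has $2|\Gamma(\xi)|$ components of multiplicity one, $|\Gamma(\xi)|$ components of multiplicity two, and no others.
\end{itemize}
In all other cases $\pi(\xi)$ is a direct sum of $|R^\circ|\cdot|\Gamma(\xi)|$ pairwise inequivalent irreducible representations.
\end{thm}

\begin{proof}
By Theorem \ref{split} we have to find the character degrees of $R(\xi)$. In rank one, $|R(\xi)|\leq2$. In type $A$ we have $R^\circ=1$, so $R(\xi)=\Gamma(\xi)$ is abelian. In types $F_4$ and $G_2$ we have $\Gamma(\xi)=1$, and all labels of $R_u$ are non-zero. So $R(\xi)=R^\circ$ is an elementary abelian 2-group, by section 5.

Next consider types $B$, $C$ and $D$. The signed permutations $v$ with $vx-x\in\Z^n$ form the group $W(B_{|I_+|})\times W(B_{|I_-|})\times W(R_A)$. Let $R'\subset R(\xi)$ be the image of the elements of $N$ which are not exchanges. It contains $R^\circ$ and has index at most two. Since $R_A$ has trivial $R$-group, Proposition \ref{typeB} shows that $R'$ embeds in $\Z_2^{d_+}\times\Z_2^{d_-}$. Thus $R(\xi)$ is abelian if $N$ contains no exchange. By \eqref{exact} it is also abelian if $R^\circ=1$.

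Otherwise let $s\in R(\xi)$ be the image of an exchange. It interchanges $R^\circ_+$ and $R^\circ_-$, so both have order $2^f$ with $f\geq1$, and $R(\xi)$ is not abelian. As $R'$ is abelian of index two, all character degrees are one or two. The commutator subgroup consists of the elements $r\cdot srs^{-1}$ with $r\in R'$. These commute with $s$, and they lie in $R^\circ$ by \eqref{exact}. Conversely, each of the $2^f$ elements of $R^\circ_+\times R^\circ_-$ which commute with $s$ has this form, with $r\in R^\circ_+$. So the commutator subgroup has order $2^f$. Since $|R(\xi)|=4^f|\Gamma(\xi)|$, the numbers in (a) follow.

Finally consider type $E$. Up to conjugacy, $R_u$ has a basis which is a proper subset of the extended Dynkin diagram. That diagram has one branch node, so at most one component of $R_u$ is not of type $A$. Hence $R^\circ$ is abelian or $S_3$. The group $S_3$ has trivial centre and no outer automorphisms, so in the second case \eqref{exact} gives $R(\xi)\simeq S_3\times\Gamma(\xi)$.

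Suppose that $R^\circ$ is abelian. In $E_8$ we have $\Gamma(\xi)=1$ and we are done. In $E_6$ and $E_7$ we claim that $|R^\circ|\leq2$. By Proposition \ref{typeE} we only need to consider a component $D_a$, and then $a\leq6$. As $m=0$ and $\ga'$ is integral, gluable values are odd. If $l=0$, then $d\leq2$. If $l\geq3$, then $a-l\leq3$ and $d\leq1$. If $l=2$, then $\ga'=(0,1)$ and $\epsilon(1)=1$, so again $d\leq1$. The claim now follows from Proposition \ref{typeB}. Thus $R^\circ$ is central in $R(\xi)$ with cyclic quotient, and $R(\xi)$ is abelian.
\end{proof}

For the algebras considered in \cite{S}, the main theorem of that paper thus extends as follows.

\begin{cor}\label{corB}
Let $R_0$ have type $B_n$ with $n\geq2$ and $k_1\neq0$, and let $\xi$ have arbitrary central character. Then $R(\xi)\simeq\Z_2^d$, and $\pi(\xi)$ is a sum of $2^d$ inequivalent irreducible representations. Here $d=d_++d_-$, unless $X$ is the weight lattice, $l_-=0$ and $d_->0$, in which case $d=d_++d_--1$.
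\end{cor}

\begin{proof}
If $X$ is the root lattice, then $Y=\Z^n$, both $R_\pm$ have type $B$, and $W_u=W(R_u)$. If $X$ is the weight lattice, then $R_+$ has type $B$, $R_-$ has type $D$, and $\Gamma_u=1$ by Lemma \ref{abelian}. In both cases $R(\xi)=R^\circ_+\times R^\circ_-$, and Proposition \ref{typeB} applies.
\end{proof}

\begin{thm}\label{list}
Let $R_0$ be irreducible and assume \eqref{nondeg}. Some $\pi(\xi)$ has a component of multiplicity two if and only if one of the following holds:
\begin{itemize}
\item[(i)] $R_0=C_n$ with $n\geq3$, $X$ is the root lattice, and $m=|k^+_{2e_1}/(2k^+_{e_1-e_2})|$ satisfies $2m\in\Z$ and $n\geq2\lceil m\rceil+2$;
\item[(ii)] $R_0=D_n$ with $n\geq8$, and $X$ is the root lattice or a half-spin lattice;
\item[(iii)] $R_0$ is $E_6$, $E_7$ or $E_8$.
\end{itemize}
In all other cases every $\pi(\xi)$ is multiplicity free.
\end{thm}

\begin{proof}
In type $E$, case (b) of Theorem \ref{deco} occurs for $u=1$ and the orbit $D_4(a_1)$.

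In types $C$ and $D$, the lattices in (i) and (ii) are those with $Y\not\subset\Z^n$. Case (a) requires such a lattice, together with $|I_+|=|I_-|\leq n/2$ and $R^\circ_+\neq1$. So the conditions are necessary by Lemma \ref{threshold}.

Conversely, assume (i) or (ii). After a diagram automorphism we have $\omega\in Y$. Put $a=\lceil m\rceil+1$ in type $C$ and $a=4$ in type $D$. Let
\[ x=(\underbrace{\half,\dots,\half}_{a},\underbrace{\tfrac14,\dots,\tfrac14}_{n-2a},\underbrace{0,\dots,0}_{a}),\qquad v(e_i)=-e_{n+1-i}. \]
Then $x-vx=\omega$. Choose $(Q_+,\tau_+)$ with $R^\circ_+\neq1$ as in the proof of Lemma \ref{threshold}. Put $Q=Q_+\cup vQ_+$ and $\tau=\tau_+\otimes v\tau_+$. The involution $v$ fixes $(Q,\tau)$. It lies in $W_0$ unless $R_0=D_n$ with $n$ odd. In that case $Q_+$ has a block of size one, and we compose $v$ with the sign change of that coordinate, which fixes $x$ and every root in $Q$. In all cases $N$ contains an exchange. By Remark \ref{realize}, case (a) occurs.
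\end{proof}

\begin{cor}\label{general}
Let the root datum be arbitrary, and assume \eqref{nondeg} on each component of $R_0$. Then every multiplicity in $\pi(\xi)$ divides $2^c$, where $c$ is the number of components of $R_0$ of type $C$, $D$ or $E$.
\end{cor}

\begin{proof}
For each component $R_i$ of $R_0$, let $N_i$ be the projection of $N$ to $W(R_i)$, and let $x^{(i)}$ be the projection of $x$ to $\R R_i^\vee$. Let $R(\xi)_i$ be the image of $N_i$ in $GL(\real^L)$ modulo the corresponding factor of $W_0(\xi)$. By Theorem \ref{reduce}, $R(\xi)$ embeds in $\prod_iR(\xi)_i$.

For $v\in N_i$ the vector $vx^{(i)}-x^{(i)}$ is a coweight of $R_i$. As in Lemma \ref{abelian}, it follows that $R(\xi)_i$ modulo the corresponding factor of $R^\circ$ is a subquotient of the group of coweights modulo coroots. The proof of Theorem \ref{deco} used only these two properties to determine the structure of the group. So $R(\xi)_i$ is abelian in types $A$, $B$, $F_4$ and $G_2$, and has an abelian subgroup of index at most two otherwise. Hence $R(\xi)$ has a normal abelian subgroup whose index divides $2^c$. By It\^o's theorem all character degrees divide this index.
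\end{proof}

\subsection{The Iwahori--Hecke cases}
Let $G$ be a split connected reductive group over a non-archimedean local field, with Iwahori subgroup $\mathcal I$. Its Iwahori--Hecke algebra is the algebra $\H$ of the dual root datum, with $k^+$ a positive constant and $k^-=0$. Taking $\mathcal I$-fixed vectors is an equivalence from the Iwahori-spherical block of $G$ to the category of $\H$-modules \cite{B}. It respects parabolic induction \cite[Prop. 2.1.2]{J}, and it respects the discrete series by Casselman's criterion. For these labels the tempered representations are parametrized geometrically in \cite{KL,R}. Our results take the following form.

\begin{cor}
Let $\rho$ be an Iwahori-spherical discrete series representation of a Levi factor of a parabolic subgroup $P\subset G$.
\begin{itemize}
\item[(i)] The cocycle of the Knapp--Stein $R$-group of $\Ind_P^G(\rho)$ splits.
\item[(ii)] If $G$ is almost simple, all multiplicities in $\Ind_P^G(\rho)$ are at most two. Multiplicity two occurs for some $(P,\rho)$ exactly when $G$ is $\mathrm{Spin}_{2n+1}$ with $n\geq4$, or $\mathrm{Spin}_{2n}$ or a half-spin quotient of it with $n\geq8$, or of type $E_6$, $E_7$ or $E_8$.
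\end{itemize}
\end{cor}

\begin{proof}
The commutant of $\Ind_P^G(\rho)$ is the twisted group algebra of the Knapp--Stein $R$-group \cite[\S 2]{A}. By Theorem \ref{split} it has a one-dimensional module, and such a module splits the cocycle. Part (ii) follows from Theorems \ref{deco} and \ref{list}, where $m=\half$ in type $C_n$.
\end{proof}

Part (i) does not extend to all discrete series of all reductive $p$-adic groups. Chao and Li \cite{CL} found a non-split cocycle for an inner form of $SL_N$.

\end{document}
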